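\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cx}{cx}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\msf}[1]{\mathsf{#1}}

\title[Failure of the tensor product property]{Quantum function algebras and the failure of the tensor product property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tensor product property for support fails for the small quantum function algebra $u_q(\g)^\ast$, in every Dynkin type. This Hopf algebra has a representation whose complexity is half that of the unit, and whose tensor square is projective. At large order $q$ the inclusion $\supp(V\ot W)\subset\supp(V)\cap\supp(W)$ nevertheless holds for all $V$ and $W$. The failure is caused by the Steinberg module, and not by an action on the spectrum of cohomology. We find the same behavior for a connected Hopf algebra of dimension $p^3$ in each odd characteristic $p$. We also show that any finite pattern of projective tensor products occurs among modules supported at one point, and we disprove the noncommutative Hopkins lemma for hypersurfaces considered by Negron and Pevtsova.
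\end{abstract}

\maketitle

\section{Introduction}

Let $\msf u$ be a finite-dimensional Hopf algebra with finitely generated cohomology. Each finite-dimensional representation $V$ has a support, which is a closed subset of $\msf Y=\Proj\Ext^\ast_{\msf u}(k,k)_{\rm red}$ and is empty exactly when $V$ is projective. Supports are useful for the study of $\rep(\msf u)$ as a tensor category to the extent that they obey the \emph{tensor product property}
\begin{equation}\label{eq:tpp}
\supp(V\ot W)=\supp(V)\cap\supp(W).
\end{equation}
This holds for cocommutative Hopf algebras \cite{FP}. It does not hold in general \cite{BW,PW,BPW2}. In those counterexamples conjugation by a simple object moves the points of $\msf Y$, and so even the inclusion
\begin{equation}\label{eq:weak}
\supp(V\ot W)\subset\supp(V)\cap\supp(W)
\end{equation}
breaks down. One would like to know whether this is the only obstruction.

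Negron and Pevtsova \cite{NP} gave a setting in which the question is especially natural. They call $\msf u$ \emph{integrable} if it is the fiber of a Noetherian Hopf algebra $U$ of finite global dimension over a smooth central coideal subalgebra $Z$. They describe supports by means of the hypersurfaces $U/(f)$, for $f\in Z$, and prove that this hypersurface support satisfies \eqref{eq:weak} whenever $Z$ is a Hopf subalgebra. They then obtain \eqref{eq:tpp} for functions on connected finite group schemes, for generic quantum complete intersections, and for the quantum Borel in type $A$. The reverse inclusion comes in each case from a noncommutative form of Hopkins' lemma, whose validity in general they leave open.

We show that the reverse inclusion is false for the direct quantum analog of their first example. Let $\g$ be a simple complex Lie algebra with Coxeter number $h$, and let $q$ be a root of unity of odd order $l\geq3$, with $l$ prime to $3$ in type $G_2$. The dual $u_q(\g)^\ast$ of the small quantum group is integrated by the quantum function algebra $\mathcal O_q(G)$, over the central Hopf subalgebra $\mathcal O(G)$. Let $c$ be the largest coefficient of a simple root in the sum $2\rho$ of the positive roots, and write $\cx$ for complexity.

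\begin{theoremA}[\ref{thm:main}]
There is a non-projective $u_q(\g)^\ast$-module $V$ for which $V\ot V$ is projective. One has $\cx(V)=\frac12\cx(\C)$, and this is the number of positive roots when $l>h$. When $l>2c$, the inclusion \eqref{eq:weak} holds for all $u_q(\g)^\ast$-modules.
\end{theoremA}

For $\mathfrak{sl}_2$ we have $c=1$, so there is no restriction on $l$, and the smallest example has dimension $27$. A change in the definition of support cannot repair the situation. Any support which satisfies \eqref{eq:tpp} takes the same value on $V$ and $V\ot V$, and therefore cannot detect projectivity.

The theorem follows from an exact computation. We regard twisted forms of the regular bimodule over $u_q(\mathfrak n)$ as modules over $u_q(\g)^\ast$. The tensor product of two such modules is governed by a highest weight $\lambda$ for $u_q(\g)$, and it is projective precisely when $\lambda$ is the Steinberg weight (Theorem \ref{thm:criterion}).

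\subsection{Further results}

Even when \eqref{eq:weak} holds, supports place no constraint on which products of modules supported at a common point are projective.

\begin{theoremA}[\ref{thm:pattern}]
Let $R$ be any nonempty subset of $\{1,\dots,n\}^2$. Over a tensor power of $u_q(\mathfrak{sl}_2)^\ast$ there are modules $V_1,\dots,V_n$, all supported at the same single point, such that $V_i\ot V_j$ is projective if and only if $(i,j)\in R$.
\end{theoremA}

The phenomenon does not depend on roots of unity, or on the presence of grouplike elements. Recall that a Hopf algebra is \emph{connected} if its coradical is one-dimensional, as is the case for a restricted enveloping algebra.

\begin{theoremA}[\ref{thm:connected}]
In each odd characteristic $p$ there is a connected Hopf algebra of dimension $p^3$, integrable over a central Hopf subalgebra, which satisfies \eqref{eq:weak} and has a $p$-dimensional non-projective module with projective tensor square.
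\end{theoremA}

A general construction of such modules, which applies to Frobenius kernels of all simply connected simple groups, is given in Proposition \ref{prop:dual}. Lastly, we settle the status of the Hopkins lemma of \cite[\S9.1]{NP}. The terminology is recalled in Section \ref{sect:hop}.

\begin{theoremA}[\ref{thm:hop}]
There is a geometrically Chevalley Hopf algebra, and a non-perfect module $N$ over one of its hypersurfaces, such that the trivial module is not in the thick subcategory generated by the twists of $N$ by simple modules.
\end{theoremA}

\subsection{What is not proved}

We do not decide whether \eqref{eq:tpp} holds in all braided finite tensor categories \cite{BPW2}, or whether it always holds when $V$ comes from the Drinfeld center \cite[\S10.4]{NP}. Nor do we decide the conjecture of \cite{NVY2} on two-sided ideals. Our results fall short of these problems. They show that some centrality hypothesis on the \emph{objects} is needed, and that centrality of cohomology, or of the deformation, is no substitute for it.

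\subsection{Related works}

Non-projective modules with projective tensor square were first found by Benson and Witherspoon \cite{BW}. Their consequences for universal supports are discussed in \cite{NVY1}. The cohomology of $u_q(\g)^\ast$ was studied by Gordon \cite{Go}. Bergh, Sand{\o}y and Solberg \cite{BSS} use quantum complete intersections to obstruct a tensor product property for Hochschild support, with respect to the tensor product of bimodules. That is a different product from the one considered here.

In rank one our computation resembles the cyclicity criterion for evaluation modules of Chari and Pressley \cite{CP}. The example in Section \ref{sect:hop} uses the rank varieties of Benson, Erdmann and Holloway \cite{BEH}. The algebra $U$ of Section \ref{sect:p} is a characteristic $p$ form of one of Zhuang's connected Hopf algebras \cite{Zh}.

\subsection{A basic outline}

Section \ref{sect:central} gives a criterion for \eqref{eq:weak}. Sections \ref{sect:bimod} and \ref{sect:St} treat quantum function algebras, and Section \ref{sect:pattern} realizes arbitrary patterns. Section \ref{sect:p} concerns finite characteristic, and Section \ref{sect:hop} concerns hypersurfaces.

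\section{Support and central cohomology classes}\label{sect:central}

The base field $k$ is algebraically closed, of characteristic different from $2$. Modules over finite-dimensional algebras are finite-dimensional.

Let $\msf u$ have finitely generated cohomology, meaning that $H=\Ext^\ast_{\msf u}(k,k)$ is a finitely generated algebra and that each $\Ext^\ast_{\msf u}(V,W)$ is finite over $H$. Integrable Hopf algebras have this property \cite[\S4]{NP}. The support of $V$ is the zero locus in $\msf Y$ of the kernel of
\[
H\to\Ext^\ast_{\msf u}(V,V),\qquad \zeta\mapsto V\ot\zeta .
\]
We use the following standard facts \cite{BPW1}. The support of $V$ is also the support of the $H$-module $\Ext^\ast_{\msf u}(V,\Lambda)$, where $\Lambda$ is the sum of the simples. It is empty if and only if $V$ is projective, it has dimension $\cx(V)-1$, and it is connected if $V$ is indecomposable. Here $\cx(V)$ is the least $d$ such that the $n$-th term of a minimal projective resolution of $V$ has dimension $O(n^{d-1})$. For nonzero $\zeta\in H^n$ with $n>0$, we write $L_\zeta$ for the kernel of the corresponding map $\Omega^nk\to k$.

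\begin{definition}
A homogeneous class $\zeta\in H$ of even degree is \emph{central} if $\zeta\ot S=S\ot\zeta$ for every simple $S$. We say $\msf u$ has \emph{central cohomology} if each homogeneous class is the sum of a central class and a nilpotent class.
\end{definition}

In the language of \cite{NVY2}, we are asking that the categorical center surject onto $H_{\rm red}$.

\begin{lemma}\label{lem:central}
Suppose that $\msf u$ has finitely generated, central cohomology. Then for all $V$ and $W$ the following hold.
\begin{enumerate}
\item $\supp(V\ot W)\subset\supp(V)\cap\supp(W)$.
\item $\supp(V\ot L_\zeta\ot W)=\supp(V\ot W)\cap\{\zeta=0\}$, for each nonzero central class $\zeta$ of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be central. The operators $\zeta\ot X$ and $X\ot\zeta$ are natural in $X\in D^b(\msf u)$, and their difference $\delta_X$ vanishes on simples. By induction on length, $\delta_X^m=0$ whenever $X$ has length $m$. So the two elements
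\[
\zeta'=V\ot\zeta\ot W\quad\text{and}\quad V\ot W\ot\zeta
\]
of $\Ext^\ast_{\msf u}(V\ot W,V\ot W)$ commute, and differ by a nilpotent element. It follows that if $\zeta$ acts nilpotently on $V$, or on $W$, then it acts nilpotently on $V\ot W$. Central classes cut out all closed subsets of $\msf Y$, so we obtain (1).

For (2), put $E=\Ext^\ast_{\msf u}(V\ot W,\Lambda)$. The class $\zeta'$ acts $H$-linearly on $E$. By the long exact sequence, $\supp(V\ot L_\zeta\ot W)$ is the union of the supports of the kernel and cokernel of $\zeta'$ on $E$. Let $\mathfrak p\in\msf Y$ be a point with $E_{\mathfrak p}\neq0$. If $\zeta\notin\mathfrak p$ then $\zeta'$ is invertible on $E_{\mathfrak p}$. If $\zeta\in\mathfrak p$ then $\zeta'$ is nilpotent on the nonzero space $E_{\mathfrak p}/\mathfrak pE_{\mathfrak p}$, and hence is not surjective on $E_{\mathfrak p}$.
\end{proof}

By (1), tensoring on either side with a one-dimensional module preserves supports.

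\section{Bimodules as representations of the quantum function algebra}\label{sect:bimod}

\subsection{The setup}

Take $k=\C$, and take $\g$, $q$ and $l$ as in the introduction. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $Q$ the root lattice, and $\Phi^+$ the set of positive roots. We normalize the invariant form so that short roots have square length $2$. We put $q_{ij}=q^{(\alpha_i,\alpha_j)}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Each $q_{ii}$ has order $l$.

We use Lusztig's small quantum group $u_q(\g)$, with generators $E_i,F_i,K_i$ and group of grouplikes $\Gamma=Q/lQ$. Let $G$ be the simply connected group with Lie algebra $\g$. Then $\mathcal O_q(G)$ is a Noetherian Hopf algebra of finite global dimension. It is finite and projective over a central Hopf subalgebra $\mathcal O(G)$, and its fiber at the identity is $u_q(\g)^\ast$ \cite{DL}, \cite[Part III]{BG}. So $u_q(\g)^\ast$ is integrable, and has finitely generated cohomology.

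Let $B$ be the Nichols algebra on generators $x_1,\dots,x_r$ with braiding matrix $(q_{ij})$. It is the positive part $u_q(\mathfrak n)$ of the quantum group. It is graded by $Q$, with $\deg x_i=\alpha_i$, and has dimension $l^{|\Phi^+|}$ \cite{AS}. Let $B'$ be the Nichols algebra on generators $y_1,\dots,y_r$ with braiding matrix $(q_{ij}^{-1})$.

The assignment $y_i\mapsto x_i$ extends both to an isomorphism and to an anti-isomorphism of algebras $B'\to B$. Indeed, the relations of a Nichols algebra are the kernels of the quantum symmetrizers. Inverting the braiding composes each symmetrizer with an invertible operator, and reversing words transposes the braiding matrix, which is symmetric here.

\subsection{A graded model}

Let $\msf h^+$ be the algebra $B\ot B'$ in which the two factors commute according to
\[
x_iy_j=q_{ij}\,y_jx_i .
\]
It is local. Give both $x_i$ and $y_i$ the degree $\alpha_i\in\Gamma$, and let $\msf h=\msf h^+\rtimes\Gamma^\vee$. So $\msf h$-modules are $\Gamma$-graded $\msf h^+$-modules, and such a module is projective if and only if it is free over $\msf h^+$. The algebra $\msf h$ is a Hopf algebra. For $v$ of degree $\mu\in\Gamma$, the action on a tensor product is
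\begin{equation}\label{eq:coprod}
\begin{aligned}
x_i(v\ot w)&=x_iv\ot w+q^{(\alpha_i,\mu)}\,v\ot x_iw,\\
y_i(v\ot w)&=y_iv\ot w+q^{-(\alpha_i,\mu)}\,v\ot y_iw .
\end{aligned}
\end{equation}
The simple modules are the one-dimensional spaces $\C_\nu$, for $\nu\in\Gamma$.

\begin{lemma}\label{lem:model}
There is a tensor equivalence $\rep(u_q(\g)^\ast)\simeq\rep(\msf h)$.
\end{lemma}

\begin{proof}
Let $\chi_i\in\Gamma^\vee$ be the character $q^{(\alpha_i,-)}$. The elements $E_i$ and $F_iK_i$ are skew primitive for the same grouplike $K_i$, and $\Gamma$ acts on them by $\chi_i$ and $\chi_i^{-1}$ respectively. Let $A$ be the bosonization of the Nichols algebra of this Yetter--Drinfeld module over $\Gamma$. Then $u_q(\g)$ is a cocycle deformation of $A$ \cite{Di,Ma}. Hence the two Hopf algebras have equivalent tensor categories of comodules, and $\rep(u_q(\g)^\ast)\simeq\rep(A^\ast)$.

Dualizing a bosonized Nichols algebra over an abelian group exchanges grouplikes and characters. So $A^\ast$ is a bosonized Nichols algebra over $\Gamma^\vee$, on generators $x_i$ and $y_i$ of $\Gamma$-degree $\alpha_i$ with respective grouplikes $\chi_i$ and $\chi_i^{-1}$. This gives \eqref{eq:coprod}. The square of the braiding between $x_i$ and $y_j$ is trivial, so the Nichols algebra in question is the braided tensor product of $B$ and $B'$ \cite{Gr}. Thus $A^\ast=\msf h$.
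\end{proof}

From now on we work with $\msf h$.

\begin{lemma}\label{lem:hcentral}
If $l>2c$ then $\msf h$ has central cohomology.
\end{lemma}

\begin{proof}
The algebra $B$ has a $Q$-graded filtration whose associated graded algebra is a skew polynomial ring on the root vectors, modulo their $l$-th powers. It follows that, up to an overall sign, every $Q$-degree occurring in $\Ext^\ast_B(\C,\C)$ has the form
\[
\sum_{\gamma\in\Phi^+}(\epsilon_\gamma+ln_\gamma)\gamma,\qquad \epsilon_\gamma\in\{0,1\},\ \ n_\gamma\geq0
\]
(see \cite[\S2]{GK}). So each coordinate of such a degree, in the basis of simple roots, is congruent modulo $l$ to an integer in $[0,c]$. By the K\"unneth formula for twisted tensor products \cite{BO}, the same is true of the degrees in the $(Q\times Q)$-graded algebra $\Ext^\ast_{\msf h^+}(\C,\C)$. This algebra contains $H$ as a graded subalgebra.

Let $\zeta\in H$ be homogeneous for all of the gradings. Suppose some coordinate of its degree is congruent to $e\in[1,c]$. If $m$ is least with $me>c$, then $c<me\leq2c<l$, and so $\zeta^m=0$.

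Otherwise the degree of $\zeta$ lies in $lQ\times lQ$. By \eqref{eq:coprod}, the functor $\C_\nu\ot-\ot\C_{-\nu}$ is the twist by the automorphism of $\msf h$ which scales $x_i$ by $q^{(\alpha_i,\nu)}$ and $y_i$ by $q^{-(\alpha_i,\nu)}$. This automorphism fixes $\zeta$. So $\zeta$ is central if its cohomological degree is even. If that degree is odd then $\zeta^2=0$.
\end{proof}

\subsection{The modules $M(t,\mu)$}

Let $t=(t_1,\dots,t_r)$ be a tuple of $l$-th roots of unity, and let $\mu\in\Gamma$. We define $M(t,\mu)$ to be the space $B$, with a homogeneous element $m$ placed in degree $\mu+\deg m$, and with the operators
\[
x_i\cdot m=x_im,\qquad y_i\cdot m=t_i\,q^{-(\alpha_i,\deg m)}\,mx_i .
\]
These satisfy $x_iy_j=q_{ij}y_jx_i$. A monomial $y_{j_1}\cdots y_{j_n}$ sends $m$ to a multiple of $mx_{j_n}\cdots x_{j_1}$, and the scalar depends only on $\deg m$ and on $\sum_a\alpha_{j_a}$. Since the relations of $B'$ are $Q$-homogeneous, and $B'$ is anti-isomorphic to $B$, these relations hold as well. So $M(t,\mu)$ is an $\msf h$-module. It is cyclic over the local algebra $\msf h^+$, and hence indecomposable.

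From \eqref{eq:coprod} we get
\begin{equation}\label{eq:twist}
M(t,\mu)\ot\C_\nu=M(t,\mu+\nu),\qquad
\C_\nu\ot M(t,\mu)\cong M(t^\nu,\mu+\nu),
\end{equation}
where $t^\nu_i=t_iq^{-2(\alpha_i,\nu)}$. The second isomorphism, read from right to left, is $m\mapsto q^{(\deg m,\nu)}\,1\ot m$.

\section{Tensor products and the Steinberg module}\label{sect:St}

\subsection{A reduction}

For an $\msf h$-module $X$ write $\bar X=X/\sum_ix_iX$. The subspace $\sum_ix_i\msf h^+$ is a two-sided ideal in $\msf h^+$ with quotient $B'$, so $\bar X$ is a $B'$-module.

\begin{lemma}\label{lem:tor}
If $X$ is free over $B$ then $\Tor^{\msf h^+}_\ast(\C,X)\cong\Tor^{B'}_\ast(\C,\bar X)$. In particular $X$ and $\bar X$ have the same complexity, and $X$ is projective if and only if $\bar X$ is free over $B'$.
\end{lemma}

\begin{proof}
A free resolution of $X$ over $\msf h^+$ is also free over $B$, and splits over $B$. So applying $\C\ot_B-$ gives a free resolution of $\bar X$ over $B'$.
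\end{proof}

Fix $t,t',\mu,\mu'$, and put
\[
X=M(t,\mu)\ot M(t',\mu'),\qquad s_j=t'_jt_j^{-1}q^{-2(\alpha_j,\mu)} .
\]
Define operators $D_j$ on $B$ by
\[
D_j(m)=x_jm-s_j\,q^{-(\alpha_j,\deg m)}\,mx_j .
\]

\begin{lemma}\label{lem:adjoint}
The module $X$ is free over $B$, and $m\mapsto1\ot m$ induces a linear isomorphism $B\to\bar X$. Under this isomorphism $y_j$ acts as a nonzero multiple of $D_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:coprod}, the class of $x_iv\ot w$ in $\bar X$ is a multiple of the class of $v\ot x_iw$. By induction on the degree of the first factor, the map $B\to\bar X$ is onto. By Nakayama's lemma, $X$ is then generated over $B$ by $\dim\bar X\leq\dim B$ elements. As $\dim X=(\dim B)^2$, the module $X$ is free and $\dim\bar X=\dim B$. Finally,
\begin{align*}
x_j(1\ot m)&=x_j\ot m+q^{(\alpha_j,\mu)}\,1\ot x_jm,\\
y_j(1\ot m)&=t_j\,x_j\ot m+t'_j\,q^{-(\alpha_j,\mu+\deg m)}\,1\ot mx_j .
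\end{align*}
Therefore $(y_j-t_jx_j)(1\ot m)=-t_jq^{(\alpha_j,\mu)}\,1\ot D_j(m)$.
\end{proof}

\subsection{The projectivity criterion}

Let $\mathrm{St}$ be the Steinberg module, of highest weight $(l-1)\rho$. We use that it is graded by the weight lattice, is simple over $u_q(\g)$, and has dimension $l^{|\Phi^+|}$ \cite{Lu,APW}.

\begin{theorem}\label{thm:criterion}
The module $M(t,\mu)\ot M(t',\mu')$ is projective if and only if
\[
t'_i=t_i\,q^{2(\alpha_i,\mu-\rho)}\quad\text{for all }i.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:tor} and \ref{lem:adjoint}, $X$ is projective if and only if $\bar X\cong B$ is free over $B'$. Since $\dim B=\dim B'$, this happens if and only if $\bar X$ is cyclic. The operators $D_j$ raise degrees, so the condition is that the vectors
\[
D_{j_1}\cdots D_{j_n}(1),\qquad n\geq0,
\]
span $B$.

Each $s_i$ is an $l$-th root of unity, so $s_i=q_{ii}^{\lambda_i}$ for a unique integer $0\leq\lambda_i\leq l-1$. Equivalently $s_i=q^{2(\alpha_i,\lambda)}$, where $\lambda$ is the restricted weight with coordinates $\lambda_i$. The condition in the theorem says that $\lambda=(l-1)\rho$.

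Suppose first that $\lambda_i<l-1$ for some $i$. We have $D_i(x_i^m)=(1-q_{ii}^{\lambda_i-m})x_i^{m+1}$, and hence $D_i^{l-1}(1)=0$. So the nonzero element $x_i^{l-1}$ is not in the span, and $X$ is not projective.

Suppose now that $\lambda=(l-1)\rho$. Let $\chi_i$ denote the automorphism $m\mapsto q^{(\alpha_i,\deg m)}m$ of $B$. As $B$ is also the Nichols algebra for the matrix $(q_{ij}^{-1})$, it carries skew derivations $\partial_i$ with
\[
\partial_i(x_j)=\delta_{ij},\qquad \partial_i(ab)=\partial_i(a)\,b+\chi_i^{-1}(a)\,\partial_i(b).
\]
Write $L_j$ and $R_j$ for left and right multiplication by $x_j$, so that $D_j=L_j-s_jR_j\chi_j^{-1}$. We have
\[
\partial_iL_j=q_{ij}^{-1}L_j\partial_i+\delta_{ij},\qquad
\partial_iR_j=R_j\partial_i+\delta_{ij}\chi_i^{-1},\qquad
\partial_i\chi_j^{-1}=q_{ij}^{-1}\chi_j^{-1}\partial_i ,
\]
and hence
\begin{equation}\label{eq:comm}
\partial_iD_j-q_{ij}^{-1}D_j\partial_i=\delta_{ij}\big(1-s_i\chi_i^{-2}\big).
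\end{equation}
In $u_q(\g)$ put $e_i=-(q_i-q_i^{-1})K_iE_i$. The defining relations give
\begin{equation}\label{eq:comm2}
e_iF_j-q_{ij}^{-1}F_je_i=\delta_{ij}\big(1-K_i^2\big).
\end{equation}
On the weight space $\mathrm{St}_{\lambda-\beta}$ the element $K_i^2$ acts by $s_iq^{-2(\alpha_i,\beta)}$. This is also the scalar by which $s_i\chi_i^{-2}$ acts on $B_\beta$.

Let $v$ be a highest weight vector in $\mathrm{St}$. For words $\mathbf i$ and $\mathbf j$ of the same degree $\beta\in Q$, define a scalar $a_{\mathbf i\mathbf j}$ by $e_{\mathbf i}F_{\mathbf j}v=a_{\mathbf i\mathbf j}v$. These scalars are determined by \eqref{eq:comm2} and the equations $e_iv=0$. Since $\partial_i(1)=0$, a comparison with \eqref{eq:comm} shows that
\[
\partial_{\mathbf i}D_{\mathbf j}(1)=a_{\mathbf i\mathbf j}.
\]
By simplicity of $\mathrm{St}$, the vectors $F_{\mathbf j}v$ span $\mathrm{St}_{\lambda-\beta}$, and no nonzero vector in this space is killed by all of the $e_{\mathbf i}$. So the matrix $(a_{\mathbf i\mathbf j})$ has rank $\dim\mathrm{St}_{\lambda-\beta}$, and the vectors $D_{\mathbf j}(1)$ span a subspace of $B_\beta$ of at least this dimension. Summing over $\beta$, they span a subspace of dimension at least $\dim\mathrm{St}=\dim B$. Thus $X$ is projective.
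\end{proof}

\subsection{Failure of the tensor product property}

Since $2\rho\in Q$ and $l$ is odd, there is a unique $\bar\rho\in\Gamma$ with $2\bar\rho=2\rho$.

\begin{theorem}\label{thm:main}
Let $V=M(1,\bar\rho)$ and $W=M(1,0)$, considered as $u_q(\g)^\ast$-modules via Lemma \ref{lem:model}.
\begin{enumerate}
\item The modules $V\ot V$ and $V\ot W$ are projective.
\item The modules $V$, $W$ and $W\ot V$ all have complexity $\frac12\cx(\C)>0$. This number is $|\Phi^+|$ when $l>h$.
\item If $l>2c$, then \eqref{eq:weak} holds for all modules, and $\supp(V)=\supp(W)$.
\end{enumerate}
In particular, no support on $\rep(u_q(\g)^\ast)$ which vanishes exactly on the projectives has the tensor product property.
\end{theorem}

\begin{proof}
Part (1) is a case of Theorem \ref{thm:criterion}.

For (2), let $d$ be the complexity of $\C$ over $B'\cong B$. It is positive, as $B$ is local and different from $\C$. We have $\cx(\C)=2d$ over $\msf h$ by the K\"unneth formula, and $d=|\Phi^+|$ when $l>h$ by \cite{GK}. Both $V$ and $W$ are free of rank one over $B$, so they have complexity $d$ by Lemma \ref{lem:tor}. For $X=W\ot V$ all $s_j$ are equal to $1$, so that $D_j(1)=0$. Then $\C\cdot1$ is a trivial summand of $\bar X$, complementary to the part of positive degree. So $X$ has complexity $d$ as well.

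Part (3) follows from Lemmas \ref{lem:central} and \ref{lem:hcentral}, since $V=W\ot\C_{\bar\rho}$.
\end{proof}

The last statement applies to the hypersurface support of \cite{NP}. That support satisfies \eqref{eq:weak} at every $l$ under consideration, because $\mathcal O(G)$ is a Hopf subalgebra \cite[\S7.3]{NP}.

\section{Prescribing the projective tensor products}\label{sect:pattern}

Take $\g=\mathfrak{sl}_2$, with simple root $\alpha$. Here $\msf h$ has central cohomology at all odd $l\geq3$. We attach two labels to the module $M=M(t,\mu)$,
\[
\mathrm{left}(M)=t,\qquad \mathrm{right}(M)=t\,q^{2(\alpha,\mu-\rho)} .
\]
Every pair of $l$-th roots of unity occurs as the pair of labels of some $M$. By Theorem \ref{thm:criterion},
\begin{equation}\label{eq:labels}
M\ot M'\text{ is projective}\iff\mathrm{right}(M)=\mathrm{left}(M').
\end{equation}
The module $M(1,0)$ is indecomposable of complexity one, so its support is a single point $z\in\msf Y$. By \eqref{eq:twist} and Lemma \ref{lem:central}, each $M(t,\mu)$ has support $\{z\}$, and so does each non-projective product $M\ot M'$.

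\begin{theorem}\label{thm:pattern}
Let $R\subset\{1,\dots,n\}^2$ be nonempty, and let $\msf u$ be the tensor product of $|R|$ copies of $u_q(\mathfrak{sl}_2)^\ast$. Then $\msf u$ satisfies \eqref{eq:weak}. There are $\msf u$-modules $V_1,\dots,V_n$, all supported at the same single point, such that $V_i\ot V_j$ is projective if and only if $(i,j)\in R$.
\end{theorem}

\begin{proof}
By the K\"unneth formula $\msf u$ has finitely generated, central cohomology, which gives \eqref{eq:weak}. By the same formula, the affine cone over the support of an external tensor product is the product of the cones for its factors.

For $e=(a,b)\in R$ and $1\leq i\leq n$, choose a module $M^e_i$ with labels
\[
\mathrm{right}(M_i^e)=\begin{cases}1&i=a\\ q&i\neq a,\end{cases}
\qquad
\mathrm{left}(M_i^e)=\begin{cases}1&i=b\\ q^2&i\neq b.\end{cases}
\]
By \eqref{eq:labels}, $M^e_i\ot M^e_j$ is projective if and only if $(i,j)=e$. Let $X_i$ be the external tensor product of the $M_i^e$ over $e\in R$. Choose a nonzero point $\tilde z$ on the cone over $z$, and let $w$ be the point of the projective spectrum for $\msf u$ determined by $(\tilde z,\dots,\tilde z)$. Then $w\in\supp(X_i)$ for all $i$, and $w\in\supp(X_i\ot X_j)$ if and only if $(i,j)\notin R$.

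Choose central classes $\zeta_1,\dots,\zeta_m$ whose common zero locus is $\{w\}$, and put $V_i=X_i\ot L_{\zeta_1}\ot\dots\ot L_{\zeta_m}$. Repeated use of Lemma \ref{lem:central}(2) gives
\[
\supp(V_i)=\{w\},\qquad \supp(V_i\ot V_j)=\{w\}\cap\supp(X_i\ot X_j).\qedhere
\]
\end{proof}

\section{Examples in finite characteristic}\label{sect:p}

In this section $k$ has odd characteristic $p$.

\subsection{A connected Hopf algebra}

Let $U$ be the enveloping algebra of the Lie algebra with basis $h,x,z$ and brackets
\[
[h,x]=x,\qquad[h,z]=z,\qquad[x,z]=0 .
\]
Declare $h$ and $x$ to be primitive, and put
\[
\Delta(z)=z\ot1+1\ot z+x\ot h-h\ot x .
\]
These formulas respect the three relations and are coassociative. Giving $h$ and $x$ degree $1$, and $z$ degree $2$, defines a coalgebra filtration whose first term is $k$. So $U$ is a connected Hopf algebra. The elements
\[
\eta=h^p-h,\qquad\xi=x^p,\qquad\theta=z^p-x^{p-1}z
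\]
are central. By the PBW theorem, $U$ is free of rank $p^3$ over the polynomial ring $Z=k[\eta,\xi,\theta]$.

\begin{lemma}
The subalgebra $Z$ is a Hopf subalgebra of $U$.
\end{lemma}

\begin{proof}
The elements $\eta$ and $\xi$ are primitive. It suffices to show that
\begin{equation}\label{eq:theta}
\Delta(\theta)=\theta\ot1+1\ot\theta+\xi\ot\eta-\eta\ot\xi .
\end{equation}
We compute in the division ring of fractions of $U\ot U$, and use subscripts for the two tensor factors. Write $\wp(y)=y^p-y$. The elements $x_i^{-1}z_i$ are central. Put
\[
a=x_1^{-1}z_1+h_2,\qquad b=x_2^{-1}z_2-h_1,\qquad s=x_1+x_2,\qquad u=s^{-1}x_1 .
\]
Then $\Delta(z)=x_1a+x_2b$, so that $s^{-1}\Delta(z)=b+u(a-b)$. The element $a-b$ commutes with both $b$ and $u$.

The derivation $\delta=[b,-]$ sends $v=x_1/x_2$ to $-v$. Expanding $u=v-v^2+v^3-\cdots$, we find $\delta^{p-1}(u)=u-u^p$. Jacobson's formula for $p$-th powers now gives
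\[
\big(b+u(a-b)\big)^p=b^p+u^p(a-b)^p+(u-u^p)(a-b).
\]
Hence $\wp(s^{-1}\Delta(z))=\wp(b)+u^p\wp(a-b)$. Since $s=\Delta(x)$ commutes with $\Delta(z)$,
\[
\Delta(\theta)=s^p\,\wp\big(s^{-1}\Delta(z)\big)=x_1^p\,\wp(a)+x_2^p\,\wp(b).
\]
This is \eqref{eq:theta}.
\end{proof}

So $\msf c=U/(\eta,\xi,\theta)$ is a connected Hopf algebra of dimension $p^3$, which is integrated by $U$ over a central Hopf subalgebra. Its modules are the $\mathbb F_p$-graded modules over the complete intersection $S=k[x,z]/(\xi,\theta)$, with the grading given by $h$. For $j\in\mathbb F_p$ let $V_j=k[x]/(x^p)$, with $z$ acting by zero and $h\cdot x^m=(j+m)x^m$.

\begin{theorem}\label{thm:connected}
The Hopf algebra $\msf c$ satisfies \eqref{eq:weak}. None of the modules $V_j$ is projective, and $V_j\ot V_{j'}$ is projective if and only if $j+j'=1$. In particular $V_{1/2}\ot V_{1/2}$ is projective.
\end{theorem}

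\begin{proof}
The relations of $S$ have degree $p\geq3$. So $\Ext^\ast_S(k,k)$ is the tensor product of an exterior algebra on two classes of degree one with a polynomial ring on two classes of degree two, which are dual to $\xi$ and $\theta$. The latter classes have weight zero for $h$. They therefore lie in $\Ext^\ast_{\msf c}(k,k)$, and generate this ring modulo nilpotents. Conjugation by the simple module on which $h$ acts by $j$ is the twist by the automorphism which fixes $h$ and $x$ and sends $z$ to $z-2jx$. This automorphism fixes $\xi$ and $\theta$. So $\msf c$ has central cohomology, and Lemma \ref{lem:central} applies.

A $\msf c$-module is projective if and only if it is free over $S$. As $\dim S=p^2$, no $V_j$ is projective, and $X=V_j\ot V_{j'}$ is projective if and only if it is cyclic over $S$. The quotient $X/xX$ has a basis given by the classes of $1\ot x^m$, for $0\leq m\leq p-1$. Modulo $xX$ we have
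\[
z(1\ot x^m)=(j'+m)\,x\ot x^m-j\,(1\ot x^{m+1})\equiv-(j+j'+m)\,(1\ot x^{m+1}).
\]
So $X$ is cyclic if and only if $j+j'+m\neq0$ for all $0\leq m\leq p-2$. This says that $j+j'=1$.
\end{proof}

\subsection{Dual categories}

There is a formal way in which a projective induced module produces a projective tensor square. Let $F:\mathcal C\to\mathcal E$ be a surjective tensor functor between finite tensor categories, with right adjoint $I$. Then $\mathcal E$ is an exact indecomposable right $\mathcal C$-module category. Its module endofunctors form a finite tensor category $\mathcal C^\ast_{\mathcal E}$, over which $\mathcal E$ is again exact \cite[\S3]{EO}.

\begin{proposition}\label{prop:dual}
Suppose that $L\in\mathcal E$ is not projective, while $I(L)$ is projective. Then $V=L\ot FI(-)$ is a non-projective object of $\mathcal C^\ast_{\mathcal E}$ whose tensor square is projective.
\end{proposition}

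\begin{proof}
By the projection formula, $V\circ V$ is the composite of the module functors
\[
\mathcal E\xrightarrow{\ I\ }\mathcal C\xrightarrow{\ I(L)\ot-\ }\mathcal C\xrightarrow{\ L\ot F(-)\ }\mathcal E .
\]
These are objects of the finite multitensor category of module endofunctors of $\mathcal C\oplus\mathcal E$. The middle one is projective, and hence so is the composite. If $V$ were projective then $V(\mathbf1)$ would be projective in $\mathcal E$. But $\mathbf1=F(\mathbf1)$ is a summand of $FIF(\mathbf1)$, so $L$ is a summand of $V(\mathbf1)$.
\end{proof}

\begin{corollary}
Let $G_r$ be a Frobenius kernel, with $r\geq1$, of a simply connected simple algebraic group. Then $\rep(G_r)$ is Morita equivalent to the representation category of a Hopf algebra which has a non-projective module with projective tensor square.
\end{corollary}

\begin{proof}
Let $F$ be restriction to the Frobenius kernel $B_r$ of the negative Borel subgroup, and let $L$ be the character $(p^r-1)\rho$. Then $L$ is not projective, and $I(L)$ is the Steinberg module, which is projective \cite[II.3.18, II.10.2]{Ja}. So Proposition \ref{prop:dual} applies.

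Let $N$ be the unipotent radical of the opposite Borel subgroup. Module functors between $\rep(N_r)$ and $\rep(B_r)$ are the $(N_r\times B_r)$-equivariant coherent sheaves on $G_r$ \cite{Ge}. Multiplication $N_r\times B_r\to G_r$ is an isomorphism of schemes, so this is the category of vector spaces. The dual category acts on it, and hence has a fiber functor.
\end{proof}

\section{The Hopkins lemma for noncommutative hypersurfaces}\label{sect:hop}

Following \cite[\S8.4]{NP}, a Hopf algebra is \emph{geometrically Chevalley} if it is a bosonization $\msf u^+\rtimes\Lambda$ of the following kind. The Hopf algebra $\Lambda$ is semisimple and quasitriangular. The algebra $\msf u^+$ is the fiber of a complete local Hopf algebra $\msf U^+$ in $\Lambda$-modules, of finite global dimension, over a central Hopf subalgebra $Z$ which is a power series ring with trivial $\Lambda$-action.

Let $f$ be an element of the maximal ideal of $Z$ with nonzero linear part, and let $N$ be a finitely generated $\msf U^+/(f)$-module of infinite projective dimension. The question of \cite[\S9.1]{NP} is whether $k$ must lie in the thick subcategory of the derived category generated by the twists $\lambda\ot N$, for simple $\Lambda$-modules $\lambda$.

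Let $q\in\C$ have odd order $l\geq3$. Take for $\rep(\Lambda)$ the category of $(\mathbb Z/l)^2$-graded vector spaces. We braid it by $q^{(-,-)}$, where the form is given on the standard basis by
\[
(e_1,e_1)=(e_2,e_1)=1,\qquad(e_1,e_2)=(e_2,e_2)=-1 .
\]
Let
\[
\msf U^+=\C\langle\!\langle x_1,x_2\rangle\!\rangle/(x_1x_2-q^{-1}x_2x_1),\qquad Z=\C[[x_1^l,x_2^l]],
\]
with $x_i$ primitive of degree $e_i$. The fiber $\msf u^+$ is a quantum linear space, and its bosonization is geometrically Chevalley. The two grouplikes $K_i=q^{(e_i,-)}$ coincide. So the functor $\lambda\ot-$ scales the actions of $x_1$ and $x_2$ by one and the same root of unity.

\begin{theorem}\label{thm:hop}
Let $f=x_1^l-x_2^l$ and $A=\msf U^+/(f)$. The module $N=A/A(x_1-q^{-1}x_2)$ has infinite projective dimension. The trivial module does not lie in the thick subcategory generated by $A$ and all of the twists $\lambda\ot N$.
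\end{theorem}

\begin{proof}
Put $w=x_1-x_2$ and $w'=x_1-q^{-1}x_2$. By the $q$-binomial theorem, $w^l=(w')^l=f$. Since $\msf U^+$ is a domain, right multiplication by $w'$ and $(w')^{l-1}$, in alternation, gives a free resolution of $N$ over $A$. It is minimal and infinite.

Now consider the subalgebra $T=\C[w]/(w^l)$ of $A$. A $T$-module is projective if and only if the kernel of $w$ on it equals the image of $w^{l-1}$. This holds for $A$, again because $\msf U^+$ is a domain. The module $N$ is identified with $\C[[x_2]]$, and
\[
w\cdot x_2^m=(q^{-m-1}-1)\,x_2^{m+1}.
\]
The coefficient vanishes exactly when $m\equiv-1$ modulo $l$. So $N$ is projective over $T$. Twisting only rescales $w$, so each $\lambda\ot N$ is projective over $T$ as well.

The complexes whose restriction to $T$ has finite projective dimension form a thick subcategory. It contains $A$ and all of the $\lambda\ot N$, and it does not contain $\C$.
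\end{proof}

This example uses a nontrivial braiding, and the Hopf algebras in Theorems \ref{thm:main} and \ref{thm:connected} have more than one simple module. We therefore leave the following case open.

\begin{question}
Does the tensor product property hold for every \emph{local} integrable Hopf algebra?
\end{question}

\end{document}
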